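# The central sheaf of a Grothendieck category: arbitrary coverings and sharp gluing criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardakov and Schneider proved that the centers of the quotients of a Grothendieck category by stable localizing subcategories form a sheaf for finite coverings, and for arbitrary coverings when the category is locally noetherian. We prove the sheaf property for arbitrary coverings in every Grothendieck category. In each of their two theorems we also replace stability by an $\operatorname{Ext}^1$ condition, which is necessary and sufficient for the centers of all localizing subcategories to glue. Finally, we determine exactly when a Grothendieck category is Gabriel's recollement of two of its quotients.

## 1. Introduction

Let $\mathcal C$ be a Grothendieck category. Its center $Z(\mathcal C)$ is the endomorphism ring of its identity functor. A localizing subcategory is *stable* if it is closed under essential extensions. We write $\mathcal K\vee\mathcal L$ for the smallest localizing subcategory containing $\mathcal K$ and $\mathcal L$. Let $\mathbf{Sp}(\mathcal C)$ be the set of isomorphism classes of indecomposable injectives, and let $U(\mathcal L)\subseteq\mathbf{Sp}(\mathcal C)$ consist of those with no nonzero subobject in $\mathcal L$.

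We say that *the center glues* along a family $(\mathcal L_i)_{i\in I}$ of localizing subcategories if

$$
Z\Big(\mathcal C\Big/\bigcap_i\mathcal L_i\Big)\longrightarrow\prod_i Z(\mathcal C/\mathcal L_i)\rightrightarrows\prod_{i,j}Z\big(\mathcal C/(\mathcal L_i\vee\mathcal L_j)\big)
$$

is an equalizer.

### Previously known results

The best results I know on this question are those of Ardakov and Schneider [AS]. They assume that all $\mathcal L_i$ are stable and prove the following.

1. The center glues if $I$ is finite [AS, Theorem 1.1].
2. The center glues for arbitrary $I$ if $\mathcal C$ is locally noetherian [AS, Theorem 1.2].
3. The natural functor to Gabriel's recollement,
$$R:\mathcal C/(\mathcal L_0\cap\mathcal L_1)\longrightarrow \mathcal C/\mathcal L_0\times_{\mathcal C/(\mathcal L_0\vee\mathcal L_1)}\mathcal C/\mathcal L_1,$$
is an equivalence [AS, Proposition 4.5].

Their proof of (2) decomposes injectives into indecomposables, which is not possible in general. For locally finitely presented and locally coirreducible categories they obtain only finite coverings [AS, §7].

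There is also the older theory of *compatible* localizations of Van Oystaeyen and Verschoren; see [VO], [BJV] and [LV, §2]. It gives gluing of morphisms, and hence of centers, along finite pairwise compatible families.

### New results

The main theorem removes the finiteness hypotheses from both (1) and (2).

**Theorem A.** *In every Grothendieck category, the center glues along every family of stable localizing subcategories. The stable localizing subcategories form a frame under reverse inclusion, and $\mathcal L\mapsto Z(\mathcal C/\mathcal L)$ is a sheaf on this frame.*

In particular this applies to the smooth mod-$p$ representations of any $p$-adic reductive group, the motivating example of [AS]. Unlike (1), Theorem A does not come from a gluing of categories: along infinite stable families even morphisms can fail to glue (Example 6.1).

The other two theorems do not assume stability. After replacing $\mathcal C$ by $\mathcal C/\bigcap_i\mathcal L_i$, we may assume that the family is a *covering*, meaning $\bigcap_i\mathcal L_i=0$. For $J\subseteq I$ put $\mathcal L_J=\bigcap_{i\in J}\mathcal L_i$, with $\mathcal L_\emptyset=\mathcal C$.

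**Theorem B.** *Let $(\mathcal L_i)_{i\in I}$ be a covering of $\mathcal C$ by arbitrary localizing subcategories. Assume one of the following.*

- **(Fin)** *$I$ is finite.*
- **(Noe)** *$\mathcal C$ is locally noetherian, and $U(\mathcal L_J)=\bigcup_{i\in J}U(\mathcal L_i)$ for all $J\subseteq I$.*

*Then the following are equivalent.*

- **(a)** *$\operatorname{Ext}^1_{\mathcal C}(Y,X)=0$ whenever $J\subseteq I$, $X\in\mathcal L_J$ and $Y\in\mathcal L_{I\setminus J}$.*
- **(b)** *Every family of morphisms $f_i\in\operatorname{Hom}_{\mathcal C/\mathcal L_i}(M,N)$ that agree in the categories $\mathcal C/(\mathcal L_i\vee\mathcal L_j)$ comes from a morphism $M\to N$. Here $N$ is arbitrary in case (Fin) and noetherian in case (Noe).*
- **(c)** *For every localizing subcategory $\mathcal W$ of $\mathcal C$, including $\mathcal C$ itself, the center of $\mathcal W$ glues along $(\mathcal W\cap\mathcal L_i)_{i\in I}$.*

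**Theorem C.** *Let $\mathcal L_0,\mathcal L_1$ be localizing subcategories with $\mathcal L_0\cap\mathcal L_1=0$. Then $R$ is an equivalence if and only if*
$$\operatorname{Ext}^n_{\mathcal C}(X,Y)=\operatorname{Ext}^n_{\mathcal C}(Y,X)=0\qquad\text{for } n=1,2,\ X\in\mathcal L_0,\ Y\in\mathcal L_1 .$$

Theorems B and C contain (1)–(3). Indeed, for a stable covering, every object of $\mathcal L_J$ has an injective resolution in $\mathcal L_J$, so all the Ext groups above vanish, as in [AS, Lemma 4.3]. Moreover, for stable $\mathcal L$ an indecomposable injective belongs to $U(\mathcal L)$ exactly when it does not lie in $\mathcal L$. This gives the equality in (Noe).

Hypothesis (Noe) also holds for every covering of a locally finite category, since there the indecomposable injectives are hulls of simple objects. Condition (a) can hold when no $\mathcal L_i$ is stable and no two are compatible (Example 6.4). Neither half of (Noe) can be dropped (Examples 6.2 and 6.3).

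## 2. Descent objects

For a localizing subcategory $\mathcal L$, let $T:\mathcal C\to\mathcal C/\mathcal L$ be the quotient functor, which is the identity on objects. Let $tM$ be the largest subobject of $M$ lying in $\mathcal L$, and call $M$ *$\mathcal L$-torsion-free* if $tM=0$. We use the following standard facts from [Ga, Chapter III].

- **(G1)** The categories $\mathcal L$ and $\mathcal C/\mathcal L$ are Grothendieck. The functor $T$ is exact, preserves direct sums, and has kernel $\mathcal L$. Every subobject of $TM$ is $TM'$ for some $M'\subseteq M$. Moreover,
$$\operatorname{Hom}(TM,TN)=\varinjlim_{M/M'\in\mathcal L}\operatorname{Hom}(M',N/tN).$$
- **(G2)** The functor $T$ has a right adjoint $S$, and $TS\cong\mathrm{id}$. Call $E$ *$\mathcal L$-closed* if $\operatorname{Hom}(X,E)=\operatorname{Ext}^1(X,E)=0$ for all $X\in\mathcal L$. In that case $E\cong STE$, and $\operatorname{Hom}(M,E)\to\operatorname{Hom}(TM,TE)$ is bijective for all $M$. The injective hull $E$ of an $\mathcal L$-torsion-free object is $\mathcal L$-closed, and $TE$ is injective.
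- **(G3)** The map $\mathcal K\mapsto\mathcal K/\mathcal L$ is a lattice isomorphism from the localizing subcategories containing $\mathcal L$ to the localizing subcategories of $\mathcal C/\mathcal L$. We have $(\mathcal C/\mathcal L)/(\mathcal K/\mathcal L)\simeq\mathcal C/\mathcal K$.

We need one further observation.

- **(G4)** An object that is torsion-free for $\mathcal K$ and for $\mathcal L$ is torsion-free for $\mathcal K\vee\mathcal L$.

To see this, let $E$ be its injective hull. Then $\{X:\operatorname{Hom}(X,E)=0\}$ is localizing and contains both $\mathcal K$ and $\mathcal L$.

Fix a covering $(\mathcal L_i)_{i\in I}$. Write $T_i,S_i,t_i$ for the functors attached to $\mathcal L_i$. The torsion subobject for $\mathcal L_J$ is $t_JM=\bigcap_{i\in J}t_iM$. Write $T_{ij}$ for any of the quotient functors with target $\mathcal C/(\mathcal L_i\vee\mathcal L_j)$. The $T_i$ are jointly faithful, because a morphism killed by all of them has image in $\bigcap_i\mathcal L_i=0$.

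A *local morphism* from $M$ to $N$ is a family $f_i:T_iM\to T_iN$ with $T_{ij}f_i=T_{ij}f_j$ for all $i,j$. It *glues* if there is a morphism $g:M\to N$ with $T_ig=f_i$ for all $i$. Such a $g$ is unique. Call $N$ a *descent object* if every local morphism with target $N$ glues.

**Lemma 2.1.** *Finite direct sums and subobjects of descent objects are descent objects.*

*Proof.* For a finite sum, glue each component. Let $N\subseteq N'$ with $N'$ a descent object. A local morphism from $M$ to $N$ glues to some $g:M\to N'$. Every $T_i$ kills the composite $M\to N'\to N'/N$. So this composite is zero, and $g$ factors through $N$. ∎

The next argument extends central elements from generators. This is a familiar idea; compare [SS, Lemma 3.1].

**Proposition 2.2.** *If every object is a quotient of a direct sum of descent objects, then the center glues.*

*Proof.* Joint faithfulness shows that $Z(\mathcal C)\to\prod_iZ(\mathcal C/\mathcal L_i)$ is injective.

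Let $(z_i)$ lie in the equalizer. Evaluating each $z_i$ at $T_iM$ gives a local morphism from $M$ to $M$. Call $M$ *good* if this local morphism glues, and then denote the glued endomorphism by $z_M$. Descent objects are good.

If the objects $M_\alpha$ are good, then so is $\bigoplus M_\alpha$, with endomorphism $\bigoplus z_{M_\alpha}$. This holds because $T_i$ preserves direct sums and $z_i$ is natural.

Let $M$ be good and $K\subseteq M$. By naturality of $z_i$, every $T_i$ kills the composite
$$K\longrightarrow M\xrightarrow{\,z_M\,}M\longrightarrow M/K.$$
So the composite is zero, and $z_M$ induces an endomorphism of $M/K$. Since $T_iM\to T_i(M/K)$ is an epimorphism, this endomorphism localizes to the value of $z_i$ at $T_i(M/K)$. Thus $M/K$ is good.

Hence every object is good. For $g:M\to N$, every $T_i$ kills $gz_M-z_Ng$. So $(z_M)_M$ is an element of $Z(\mathcal C)$, and it restricts to each $z_i$. ∎

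## 3. Proof of Theorem A

We start with the classical Artin–Rees form of stability.

**Lemma 3.1.** *A localizing subcategory $\mathcal L$ is stable if and only if every object $M$ has an $\mathcal L$-torsion-free subobject $M'$ with $M/M'\in\mathcal L$.*

*Proof.* Suppose that $\mathcal L$ is stable. By AB5 and Zorn's lemma, there is a subobject $M'$ maximal subject to $M'\cap tM=0$. It is torsion-free. By maximality, $tM\to M/M'$ is an essential monomorphism, so $M/M'\in\mathcal L$.

Conversely, let $X\subseteq M$ be essential with $X\in\mathcal L$, and take $M'$ as in the statement. Then $M'\cap X=0$. Hence $M'=0$ and $M\in\mathcal L$. ∎

Call $\mathcal K$ and $\mathcal L$ *compatible* if every $\mathcal K$-torsion-free object of $\mathcal K\vee\mathcal L$ lies in $\mathcal L$, and the same holds with the roles exchanged. This restates the condition of Van Oystaeyen and Verschoren that the two Gabriel products agree [LV, Definition 2.1]. Part (i) below is classical for modules [BJV]. Parts (ii) and (iv) are essentially in [AS, §3].

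**Lemma 3.2.** *Let $\mathcal K$, $\mathcal L$ and all $\mathcal L_i$ be stable.*

- (i) *$\mathcal K$ and $\mathcal L$ are compatible.*
- (ii) *$\mathcal K\vee\mathcal L$ is stable.*
- (iii) *$\mathcal K\vee\bigcap_i\mathcal L_i=\bigcap_i(\mathcal K\vee\mathcal L_i)$.*
- (iv) *If $\mathcal N\subseteq\mathcal L$ is localizing, then $\mathcal L/\mathcal N$ is stable in $\mathcal C/\mathcal N$.*

*Proof.* (i) Let $M\in\mathcal K\vee\mathcal L$ be $\mathcal K$-torsion-free. Choose $M'\subseteq M$ as in Lemma 3.1 for $\mathcal L$. By (G4), $M'$ is torsion-free for $\mathcal K\vee\mathcal L$. So $M'=0$ and $M\in\mathcal L$. The other condition follows by symmetry.

(ii) Given $M$, choose $M'$ and $M''$ as in Lemma 3.1 for $\mathcal K$ and $\mathcal L$ respectively. By (G4), $M'\cap M''$ is torsion-free for $\mathcal K\vee\mathcal L$. The quotient $M/(M'\cap M'')$ embeds in $M/M'\oplus M/M''$, which lies in $\mathcal K\vee\mathcal L$. Now apply Lemma 3.1.

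(iii) If $M$ lies in the right-hand side, then by (i) its quotient by its $\mathcal K$-torsion subobject lies in every $\mathcal L_i$. So $M$ lies in the left-hand side. The other inclusion is clear.

(iv) Take $M'\subseteq M$ as in Lemma 3.1. Subobjects lift from $\mathcal C/\mathcal N$ to $\mathcal C$, so the image of $M'$ is $\mathcal L/\mathcal N$-torsion-free. The image of $M/M'$ lies in $\mathcal L/\mathcal N$. Apply Lemma 3.1 in $\mathcal C/\mathcal N$. ∎

**Lemma 3.3.** *Let $(\mathcal L_i)$ be a pairwise compatible covering and let $k\in I$. Then every $\mathcal L_k$-torsion-free object is a descent object.*

*Proof.* By Lemma 2.1 it suffices to treat an $\mathcal L_k$-torsion-free injective $E$. Let $(f_i)$ be a local morphism from $M$ to $E$. By (G2), $f_k=T_kg$ for some $g:M\to E$. After subtracting $(T_ig)$, we may assume that $f_k=0$.

For $j\in I$, write $\operatorname{im}f_j=T_jX$ with $X\subseteq E$. Since $T_{jk}f_j=T_{jk}f_k=0$, we have $X\in\mathcal L_j\vee\mathcal L_k$. As $X$ is $\mathcal L_k$-torsion-free, compatibility gives $X\in\mathcal L_j$. Thus $f_j=0$ for every $j$. ∎

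**Proof of Theorem A.** Intersections of stable subcategories are stable. Together with Lemma 3.2(ii) and (iii), this proves the assertion about the frame.

For the gluing assertion, (G3) and Lemma 3.2(iv) allow us to assume that $\bigcap_i\mathcal L_i=0$. Let $M$ be any object. For each $i$, choose an $\mathcal L_i$-torsion-free subobject $M_i\subseteq M$ with $M/M_i\in\mathcal L_i$. By Lemmas 3.2(i) and 3.3, each $M_i$ is a descent object. The quotient $M/\sum_iM_i$ lies in every $\mathcal L_i$, so it is zero. Thus $\bigoplus_iM_i\to M$ is an epimorphism, and Proposition 2.2 applies. ∎

This removes the restriction to finite coverings in [AS, Corollaries 7.4 and 7.11]. Recall that the *stable topology* on $\mathbf{Sp}(\mathcal C)$ has as open sets the $U(\mathcal L)$ with $\mathcal L$ stable. These sets are closed under unions by the observation following Theorem C, and under finite intersections by (G4) and Lemma 3.2(ii). A localizing subcategory is *of finite type* if its section functor preserves directed unions.

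**Corollary 3.4.**

- (i) *If $\mathcal C$ is locally coirreducible, for example if it has Krull dimension in Gabriel's sense, then $U(\mathcal L)\mapsto Z(\mathcal C/\mathcal L)$ is a sheaf on $\mathbf{Sp}(\mathcal C)$ for the stable topology.*
- (ii) *If $\mathcal C$ is locally finitely presented, then the sheaf condition holds for every covering $U(\mathcal L)=\bigcup_iU(\mathcal L_i)$ in which $\mathcal L$ and all $\mathcal L_i$ are stable and of finite type.*

*Proof.* In both cases, each subcategory $\mathcal K$ in question satisfies
$$\mathcal K=\{X:\operatorname{Hom}(X,E)=0\text{ for all }E\in U(\mathcal K)\}.$$
In case (i) this is [AS, Proposition 7.10]. In case (ii), $\mathcal C/\mathcal K$ is locally finitely generated [AS, Remark 7.1]. So for $X\notin\mathcal K$, the object $TX$ has a simple subquotient and maps nontrivially to the injective hull $E$ of that subquotient. Then $X$ maps nontrivially to $SE\in U(\mathcal K)$.

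Consequently $U(\mathcal L)=\bigcup_iU(\mathcal L_i)$ implies $\mathcal L=\bigcap_i\mathcal L_i$, and Theorem A applies. ∎

## 4. Proof of Theorem B

Fix one of the hypotheses (Fin) and (Noe). In case (Fin) call every object *small*. In case (Noe) call the noetherian objects *small*. In either case, subquotients of small objects are small, and every object is the directed union of its small subobjects. Condition (b) says that small objects are descent objects.

### Proof of (b) ⇒ (c)

By (G1), the functor $\mathcal W/(\mathcal W\cap\mathcal L_i)\to\mathcal C/\mathcal L_i$ is fully faithful. Also
$$(\mathcal W\cap\mathcal L_i)\vee(\mathcal W\cap\mathcal L_j)\subseteq\mathcal L_i\vee\mathcal L_j.$$
So a local morphism in $\mathcal W$ gives a local morphism in $\mathcal C$, and a gluing of the latter is a gluing of the former. Hence the small objects of $\mathcal W$ are descent objects in $\mathcal W$. Apply Proposition 2.2 to $\mathcal W$. ∎

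### Proof of (c) ⇒ (a)

Put $\mathcal W=\mathcal L_J\vee\mathcal L_{I\setminus J}$. Define $z_i\in Z(\mathcal W/(\mathcal W\cap\mathcal L_i))$ to be $0$ for $i\in J$ and $1$ for $i\notin J$. If $i\in J$ and $j\notin J$, then $(\mathcal W\cap\mathcal L_i)\vee(\mathcal W\cap\mathcal L_j)=\mathcal W$, so the corresponding quotient is zero. Thus the $z_i$ agree on overlaps and glue to some $z\in Z(\mathcal W)$.

Let $0\to X\to M\to Y\to0$ be exact, with $X\in\mathcal L_J$ and $Y\in\mathcal L_{I\setminus J}$. Checking in each quotient gives $z_X=1$ and $z_Y=0$. Therefore $z_M$ is a retraction of $M$ onto $X$, and the sequence splits. ∎

### Preparations for (a) ⇒ (b)

A *local subobject* $P$ of $M$ is a family of subobjects $P_i\subseteq T_iM$ with $T_{ij}P_i=T_{ij}P_j$ inside $T_{ij}M$. Its *support* is $\operatorname{supp}P=\{i:P_i\ne0\}$. Since the quotient functors are exact, the following are local subobjects:

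- the image of a local morphism;
- the intersection $P\cap B=(P_i\cap T_iB)_i$, for $B\subseteq M$;
- the image $h(P)=((T_ih)(P_i))_i$, for $h:M\to N$.

A nonzero object is *homogeneous of type $J$* if it is $\mathcal L_i$-torsion-free for all $i\in J$ and lies in $\mathcal L_i$ for all $i\notin J$. The type is unique and nonempty. Nonzero subobjects of a homogeneous object are homogeneous of the same type.

**Lemma 4.1.** *A nonzero local subobject $P$ of a homogeneous object $C$ of type $J$ has support $J$.*

*Proof.* Clearly $\operatorname{supp}P\subseteq J$. Choose $i$ with $P_i\neq0$, and write $P_i=T_iX$ with $0\ne X\subseteq C$. For $j\in J$, the object $X$ is torsion-free for $\mathcal L_i\vee\mathcal L_j$ by (G4). Thus $T_{ij}P_j=T_{ij}X\ne0$, and so $P_j\neq 0$. ∎

**Lemma 4.2.**

- (i) *Every nonzero object has a homogeneous subobject.*
- (ii) *If $A$ is small and $J\subseteq I$, then $t_FA=t_JA$ for some finite $F\subseteq J$.*
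- (iii) *There is no infinite sequence of small homogeneous objects with strictly decreasing types in which each object is a subquotient of its predecessor.*

*Proof.* In case (Fin), parts (ii) and (iii) are trivial. For (i), run through the indices $i$ and replace the current object $M$ by $t_iM$ whenever $t_iM\neq0$.

Now assume (Noe).

(i) A nonzero object contains a nonzero uniform subobject $X$, whose injective hull $E$ is indecomposable. Put $J=\{i:E\in U(\mathcal L_i)\}$. By (Noe), $E\notin U(\mathcal L_{I\setminus J})$. So $t_{I\setminus J}X$ is nonzero, and it is homogeneous of type $J$.

(ii) The injective hull of the noetherian object $A/t_JA$ is a finite direct sum of members of $U(\mathcal L_J)$. Each summand belongs to $U(\mathcal L_i)$ for some $i\in J$. Let $F$ consist of one such index for each summand. Then $A/t_JA$ is $\mathcal L_F$-torsion-free, so $t_FA\subseteq t_JA$. The reverse inclusion is clear.

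(iii) Write such a sequence as $C_n\cong B_n/A_n$ with
$$A_0\subseteq A_1\subseteq\cdots\subseteq B_1\subseteq B_0=C_0.$$
Since $C_0$ is noetherian, $A_n=A_{n+1}$ for some $n$. Then $C_{n+1}$ embeds in $C_n$ and has the same type, a contradiction. ∎

The next proposition takes the place of the compatibility argument in Lemma 3.3.

**Proposition 4.3.** *Assume (a). If $M$ is $\mathcal L_k$-torsion-free and $P$ is a local subobject of $M$ with $P_k=0$, then $P=0$.*

*Proof.* Call $(M,P)$ a *bad pair* if $M$ is small, $P$ is a nonzero local subobject of $M$, and there is an index $k$ with $t_kM=0$ and $P_k=0$. By AB5 in the quotient categories, a nonzero local subobject meets some small subobject nontrivially. So it suffices to show that there are no bad pairs.

A *witness* for a bad pair $(M,P)$ is a homogeneous subquotient $C=B/A$ of $M$, where $A$ is maximal among the subobjects of $M$ with $P\cap A=0$. Such an $A$ exists by Zorn's lemma and AB5, because the $T_i$ preserve directed unions. Since $P\neq0$, we have $A\ne M$. So witnesses exist by Lemma 4.2(i). Every nonzero subobject of a witness is again a witness.

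Let $C=B/A$ be a witness and $\pi:B\to C$ the projection. Maximality of $A$ gives $P\cap B\ne0$. Since $P\cap A=0$, the map $T_i\pi$ embeds $(P\cap B)_i$ in $T_iC$ for every $i$. Lemma 4.1 therefore gives
$$\operatorname{supp}(P\cap B)=\text{the type of }C.\tag{$*$}$$

We prove the following claim. Iterating it contradicts Lemma 4.2(iii).

> If $C$ is a witness of type $J$ for a bad pair, then some bad pair has a witness that is a subquotient of $C$ and whose type is strictly contained in $J$.

Write $C=B/A$, and replace $(M,P)$ by $(B,P\cap B)$. Let $k$ be an index with $t_kB=0$ and $P_k=0$. By $(*)$ we have $\operatorname{supp}P=J$, so $k\notin J$.

*Step 1: auxiliary morphisms.* For $j\in J$, let $E_j$ be the injective hull of $A/t_jA$. Consider the morphism
$$T_jA\oplus P_j\longrightarrow T_jE_j$$
that is canonical on $T_jA$ and zero on $P_j$. Its source is a subobject of $T_jB$, and its target is injective by (G2). So it extends to $T_jB$.

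By the bijection in (G2), the extension is $T_jh_j$ for some $h_j:B\to E_j$, and $h_j|_A$ is the canonical map. Thus
$$A\cap\ker h_j=t_jA,\qquad h_j(P)_j=0 .$$

*Step 2: $h_j(P)\ne0$ for some $j\in J$.* Suppose not. Choose a finite $F\subseteq J$ with $t_FA=t_JA$, and put $B'=\bigcap_{j\in F}\ker h_j\subseteq B$. Exact functors preserve finite intersections, so $P_i\subseteq T_iB'$ for all $i$.

Since $A\cap B'=t_JA$, there is an exact sequence
$$0\to t_JA\to B'\to\pi(B')\to0 .$$
Here $t_JA\in\mathcal L_J$, and $\pi(B')\subseteq C$ lies in $\mathcal L_{I\setminus J}$. By (a) the sequence splits, so $\pi(B')$ embeds in $B$. But $\pi(B')\in\mathcal L_k$ and $t_kB=0$. Hence $\pi(B')=0$, that is, $B'\subseteq A$. Then $P=P\cap A=0$, a contradiction.

*Step 3: the new witness.* Fix $j$ as in Step 2, and put $M^*=h_j(B)$ and $P^*=h_j(P)$. This is a bad pair, with index $j$. Choose a witness $C^*=B^*/A^*$ for it, of type $J^*$. By $(*)$,
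$$J^*=\operatorname{supp}(P^*\cap B^*)\subseteq\operatorname{supp}P^*\subseteq J\setminus\{j\}.$$

Pick $i\in J^*$. The nonzero object $(P^*\cap B^*)_i$ embeds in $T_iC^*$. It is also a subquotient of $P_i$, and hence of $T_iC$. By (G1), there are therefore a subquotient $Y$ of $C$ and a nonzero morphism $T_iY\to T_iC^*$.

Since $t_iC^*=0$, this morphism is represented by a nonzero morphism $Y'\to C^*$ with $Y'\subseteq Y$. The image of $Y'$ is a nonzero subobject of $C^*$, so it is a witness of type $J^*$. It is also a subquotient of $C$. This proves the claim. ∎

### Proof of (a) ⇒ (b)

Let $E$ be an $\mathcal L_k$-torsion-free injective, and let $(f_i)$ be a local morphism with target $E$. By (G2), $f_k=T_kg$ for some $g$. The image of $(f_i-T_ig)$ is a local subobject of $E$ that vanishes at $k$. By Proposition 4.3 it is zero. Thus $E$ is a descent object, and by Lemma 2.1 so is every $\mathcal L_k$-torsion-free object.

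Let $N$ be small. Lemma 4.2(ii) gives a finite $F\subseteq I$ with $t_FN=t_IN=0$. Then $N$ embeds in $\bigoplus_{k\in F}N/t_kN$, so it is a descent object by Lemma 2.1. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

The recollement $\mathcal D$ consists of triples $D=(D_0,D_1,\sigma)$, where $D_i\in\mathcal C/\mathcal L_i$ and $\sigma:T_{01}D_0\to T_{01}D_1$ is an isomorphism. Morphisms are pairs compatible with $\sigma$. The category $\mathcal D$ is abelian, with kernels and cokernels computed componentwise. The exact functor $R$ is given by $RM=(T_0M,T_1M,\mathrm{id})$.

Morphisms $RM\to RN$ are exactly the local morphisms. So by Theorem B, $R$ is fully faithful if and only if the $\operatorname{Ext}^1$ groups in Theorem C vanish. Assume from now on that they do. We must show that $R$ is essentially surjective if and only if the $\operatorname{Ext}^2$ groups vanish. Here $\operatorname{Ext}^2$ plays its usual role as the obstruction to blending two extensions, as in Grothendieck's *extensions panachées* [Gr].

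*Step 1: $\mathcal L_0$ and $\mathcal L_1$ are compatible.* Let $X\in\mathcal L_0\vee\mathcal L_1$ be $\mathcal L_0$-torsion-free. Then $(0,T_1X)$ is a local subobject of $X$, and Proposition 4.3 gives $T_1X=0$. The other condition is symmetric.

*Step 2: every subobject $P$ of $RM$ is $RX$ for some $X\subseteq M$.* Choose $X_i\subseteq M$ with $T_iX_i=P_i$. After enlarging $X_i$, we may assume that $M/X_i$ is $\mathcal L_i$-torsion-free. Put $X=X_0\cap X_1$.

The object $X_0/X$ is killed by $T_{01}$ and embeds in $M/X_1$. By Step 1 it lies in $\mathcal L_0$. Hence $T_0X=P_0$, and symmetrically $T_1X=P_1$.

*Step 3: sufficiency.* Assume that the $\operatorname{Ext}^2$ groups vanish, and let $D=(T_0M_0,T_1M_1,\sigma)$. Let $W\in\mathcal C$ be the image of $T_{01}M_1$ under the section functor for $\mathcal L_0\vee\mathcal L_1$. The morphisms $M_0\to W$ and $M_1\to W$ adjoint to $\sigma$ and to the identity define a morphism $u:D\to RW$. Both components of $u$ become isomorphisms under $T_{01}$. By Step 2 we may shrink $W$ so that $u$ is an epimorphism.

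The components $K_0,K_1$ of $\ker u$ are killed by $T_{01}$, so $\ker u=(K_0,0)\oplus(0,K_1)$. Thus $D$ embeds in
$$D/(K_0,0)\ \oplus\ D/(0,K_1).$$
By Step 2 it suffices to show that both summands are in the essential image of $R$. By symmetry, we may therefore assume that $K_0=0$.

Write $K_1=T_1X$ with $X$ an $\mathcal L_1$-torsion-free object. Step 1 gives $X\in\mathcal L_0$, so $X$ is $\mathcal L_1$-closed by the $\operatorname{Ext}^1$ hypothesis. Apply $S_1$ to $0\to T_1X\to D_1\to T_1W\to0$. This gives an exact sequence
$$0\to X\to S_1D_1\to S_1T_1W\to Y\to0,$$
in which the cokernel $Y$ lies in $\mathcal L_1$. Let $V$ be the image of the middle map. Since $\operatorname{Ext}^2(Y,X)=0$, the restriction map
$$\operatorname{Ext}^1(S_1T_1W,X)\longrightarrow\operatorname{Ext}^1(V,X)$$
is surjective. Lift the class of $S_1D_1$ and pull it back along $W\to S_1T_1W$. We obtain an extension $0\to X\to M\to W\to0$.

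The functor $T_1$ inverts both $V\to S_1T_1W$ and $W\to S_1T_1W$. So there is an isomorphism $T_1M\cong D_1$ over $T_1W$. Since $T_0X=0$ and $K_0=0$, there is also an isomorphism $T_0M\cong D_0$ over $T_0W$. These two isomorphisms are compatible with $\sigma$, because after applying $T_{01}$ all the objects map isomorphically to $T_{01}W$. Hence $D\cong RM$.

*Step 4: necessity.* Assume that $R$ is an equivalence. Let $X\in\mathcal L_0$ and $Y\in\mathcal L_1$. Represent a class $\xi\in\operatorname{Ext}^2(Y,X)$ by
$$0\to X\to G\xrightarrow{\,g\,}H\to Y\to0,$$
and put $V=\operatorname{im}g$. Since $T_{01}g$ is invertible, we can form $D=(T_0H,T_1G,(T_{01}g)^{-1})$. The morphism $Rg$ factors as
$$RG\xrightarrow{(T_0g,\ \mathrm{id})}D\xrightarrow{(\mathrm{id},\ T_1g)}RH .$$
The second map is an epimorphism with kernel $(0,T_1X)=RX$. The first map identifies $RG$ with the pullback of this extension to $RV$.

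As $R$ is an equivalence, the class of $G$ in $\operatorname{Ext}^1(V,X)$ lifts to $\operatorname{Ext}^1(H,X)$. So its image $\pm\xi$ under the connecting homomorphism is zero. By symmetry, $\operatorname{Ext}^2(X,Y)=0$ as well. ∎

## 6. Examples and sharpness

Let $\Bbbk$ be a field, and put $N=\bigoplus_p\mathbb Z/p$, the sum over all primes.

**Example 6.1 (morphisms need not glue in Theorem A).** In the category of abelian groups, the subcategories $\mathcal L_p=\{M:M_{(p)}=0\}$ form a stable covering. For $p\ne q$, the join $\mathcal L_p\vee\mathcal L_q$ consists of all torsion groups. So the surjections $\mathbb Z_{(p)}\to N_{(p)}=\mathbb Z/p$ form a local morphism from $\mathbb Z$ to $N$. It does not glue, because $(1,1,1,\dots)\notin N$. This also shows that the noetherian restriction on the target in Theorem B(b) is needed.

**Example 6.2 (stability in Theorem A cannot be weakened to compatibility).** Let $\Gamma=\mathbb Z\oplus N$ be the commutative ring with $N^2=0$. In $\operatorname{Mod}\Gamma$, put $\mathcal L_p=\{M:M_{(p)}=0\}$. For $J\neq\emptyset$, the category $\mathcal L_J$ consists of the $\mathbb Z$-torsion modules with no $p$-torsion for $p\in J$. By primary decomposition, this covering is pairwise compatible and satisfies (a).

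An indecomposable injective has nonzero $p$-torsion for at most one prime $p$. Hence $U(\mathcal L_J)=\bigcup_{p\in J}U(\mathcal L_p)$ for all $J$.

The local centers are $\Gamma_{(p)}=\mathbb Z_{(p)}\oplus\mathbb Z/p$, and the center on the overlap of two distinct members is $\mathbb Q$. The equalizer is therefore $\mathbb Z\oplus\prod_p\mathbb Z/p$, which is larger than $\Gamma$. So the center does not glue. In particular, local noetherianity cannot be removed from (Noe).

**Example 6.3 (the equality in (Noe) is needed).** Let $\mathcal C$ be the locally noetherian category of $\mathbb Z$-graded $\Bbbk[x]$-modules, with $\deg x=1$. For $n\in\mathbb N$, let $\mathcal L_n$ consist of the modules vanishing in degrees $\le n$. Let $\mathcal L_\infty$ consist of the $x$-power torsion modules.

Any infinitely many of the $\mathcal L_n$ have zero intersection, so (a) holds. For $n\in\mathbb N$, the sequence $0\to M_{>n}\to M\to M/M_{>n}\to0$ shows that $\mathcal L_n\vee\mathcal L_\infty=\mathcal C$. So the elements $z_n=0$ and $z_\infty=1$ agree on overlaps. They do not glue, since $\bigcap_{n\in\mathbb N}\mathcal L_n=0$ and $\mathcal L_\infty\ne\mathcal C$.

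**Example 6.4 (gluing without stability or compatibility).** Any three localizing subcategories with pairwise zero intersections satisfy (a), since one of $J$ and $I\setminus J$ has at least two elements. So the center always glues along such a triple.

For instance, in graded $\Bbbk[x]$-modules let $\mathcal L_i$, for $i\in\mathbb Z/3$, consist of the modules concentrated in degrees congruent to $i$. The shifts of $\Bbbk[x]/(x^2)$ show that no $\mathcal L_i$ is stable and that no two of them are compatible.

**Example 6.5 (the $\operatorname{Ext}^2$ condition is not redundant).** Let $\mathcal C$ be the category of complexes $V_1\to V_2\to V_3$ of $\Bbbk$-vector spaces. Let $\mathcal L_0$ and $\mathcal L_1$ consist of the complexes concentrated in the last and in the first term, respectively. All extensions between them split, so morphisms and centers glue. However, the recollement consists of all diagrams $V_1\to V_2\to V_3$, with no condition on the composite. Thus $R$ is fully faithful but not an equivalence.

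Here $\mathcal L_0$ and $\mathcal L_1$ are compatible, but $S_0T_0$ and $S_1T_1$ do not commute. Their two composites send $(0\to\Bbbk\xrightarrow{1}\Bbbk)$ to $(0\to\Bbbk\to0)$ and to $(\Bbbk\xrightarrow{1}\Bbbk\to0)$. So compatibility must be distinguished from commutation of the localization functors, although [LV, Proposition 2.2] lists the two as equivalent. That equivalence is not used in this paper.
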